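# The simplex inequalities for isotropic measures by comparison of variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Ball's simplex inequality and of its dual, with the equality cases, for arbitrary centered isotropic measures. We write the logarithm of a volume as an integral of variances. Isotropy splits each variance into one-dimensional variances, and these are compared by noting that two densities cross at most twice. No transport map, determinant inequality or Brascamp–Lieb inequality is used.

## 1. Introduction

A finite nonnegative Borel measure $Z$ on $S^{n-1}$ is *isotropic* if
$$|x|^2=\int (x\cdot u)^2\,dZ(u)\qquad\text{for all }x\in\mathbb R^n,$$
and *centered* if $\int u\,dZ(u)=0$. Let $Z_\infty$ be the convex hull of its support, and let
$$Z_\infty^*=\{x: x\cdot u\le 1\text{ for all }u\in\operatorname{supp}Z\}$$
be the polar body. We write $|K|$ for the volume of $K$.

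**Theorem.** *If $Z$ is a centered isotropic measure on $S^{n-1}$, then*
$$|Z_\infty^*|\le \frac{n^{n/2}(n+1)^{(n+1)/2}}{n!}
\qquad\text{and}\qquad
|Z_\infty|\ge \frac{(n+1)^{(n+1)/2}}{n^{n/2}\,n!}.$$
*In each inequality, equality holds if and only if $Z_\infty$ is a regular simplex inscribed in $S^{n-1}$.*

### Previous proofs

Ball [1] derived the first inequality from the Brascamp–Lieb inequality. For discrete measures, its equality case and the second inequality are due to Barthe (see [2] and the account in [16]). The theorem as stated is Theorems 1 and 2 of Lutwak, Yang and Zhang [16]; see also [3].

The simplest proof I know is that of [16], a direct form of Barthe's transport argument. It first lifts $Z$ to $\mathbb R^{n+1}$, and then proceeds as follows.

1. It builds nonlinear maps in $\mathbb R^{n+1}$ from the transports between the exponential and Gaussian laws.
2. It proves that these maps are injective, controls their values, and changes variables.
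3. It bounds their Jacobians by the Ball–Barthe determinant inequality, quoted from [15].
4. It finds the extremals from the equality case of that inequality, also quoted, by exchanging basis vectors.

The same scheme underlies later work such as [20, 14]. The other standard routes prove the forward and reverse Brascamp–Lieb inequalities by heat flow [8, 4] or by stochastic calculus [13]. They are surveyed in [6].

### What is new

The proof below is, to my knowledge, new. It keeps Ball's lifting and dispenses with all four steps above.

- The determinant inequality is replaced by the *definition* of isotropy, averaged against a probability density.
- Both inequalities come from one comparison of densities on the real line (Lemma 2). The equality cases come from the strictness of that same comparison.
- Nothing is quoted beyond Jensen's inequality and basic integration theory. General measures need no approximation by discrete ones.

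The idea is clearest in Ball's symmetric inequality, which says that $K=\{x:|x\cdot u|\le1\text{ for all }u\in\operatorname{supp}Z\}$ has volume at most $2^n$. Put
$$A(t)=\int_K e^{-t|x|^2}dx,\qquad B(t)=\int_{-1}^1e^{-ts^2}ds,$$
and let $X$ and $\xi$ have the corresponding probability densities. The density of $X\cdot u$ is that of $\xi$ times an even log-concave function, so $X\cdot u$ has the smaller variance. Hence
$$-(\log A)'=\mathbb E|X|^2=\int \mathbb E(X\cdot u)^2\,dZ(u)\le n\,\mathbb E\xi^2=-n(\log B)'.$$
Thus $A/B^n$ is nondecreasing. It equals $|K|/2^n$ at $t=0$ and tends to $1$ as $t\to\infty$, so $|K|\le 2^n$. Without symmetry we must also keep the measures centered. We use a linear tilt for the first inequality of the theorem and an autocorrelation for the second.

**Credit for the tools.** Reaching a volume through Gaussian weights is the idea of Gaussian cooling [9]. Monotone ratios of Gaussian integrals appear in [5], for sections of $\ell_p^n$-balls. Tilted Gaussian weights are used in [10] and, for centering half-lines, in [17]. Lemma 2 is the classical cut criterion [12]. Lemma 3 is Prékopa's theorem [18], with the level-set proof of [11, 7]. The use of an autocorrelation is in the spirit of Rogers and Shephard [19].

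## 2. Three lemmas

Call a measurable function $f:\mathbb R^d\to[0,\infty)$ *admissible* if it is bounded, is continuous and positive at $0$, and satisfies $\int|x|^2f<\infty$ and $\int xf=0$. For $t>0$, the function
$$\theta\mapsto\int f(x)\,e^{\theta\cdot x-t|x|^2}dx$$
is smooth and strictly convex. It tends to infinity with $|\theta|$, because $f\ge f(0)/2$ near $0$. Let $M(t)$ be its minimum, attained at $\theta_t$. Put also $\theta_0=0$ and $M(0)=\int f$. For $t\ge0$ define
$$f_t(x)=\frac{f(x)\,e^{\theta_t\cdot x-t|x|^2}}{M(t)},\qquad V_f(t)=\int|x|^2f_t(x)\,dx .$$
Each $f_t$ is a probability density with mean zero, since the gradient vanishes at a minimum. If $f$ is even, then $\theta_t=0$.

**Lemma 1.** *If $f$ is admissible on $\mathbb R^d$, then as $T\to\infty$,*
$$\int_0^T V_f(t)\,dt=\log\frac{\int f}{f(0)}+\frac d2\log\frac T\pi+o(1).$$

*Proof.* For $t,t'\ge0$, Jensen's inequality gives
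$$\frac{M(t')}{M(t)}=\int e^{(\theta_{t'}-\theta_t)\cdot x-(t'-t)|x|^2}f_t(x)\,dx\ge e^{-(t'-t)V_f(t)}.$$
Exchanging $t$ and $t'$ as well, we get
$$(t'-t)V_f(t')\le\log M(t)-\log M(t')\le(t'-t)V_f(t).$$
So $V_f$ is nonincreasing, and Riemann sums give $\int_0^TV_f=\log M(0)-\log M(T)$. Next,
$$\int\min\{f(x),f(-x)\}\,e^{-T|x|^2}dx\le M(T)\le\int f(x)\,e^{-T|x|^2}dx.$$
The left inequality follows from $\cosh(\theta_T\cdot x)\ge1$, and the right one by trying $\theta=0$. Both bounds are asymptotic to $f(0)(\pi/T)^{d/2}$. ∎

**Lemma 2.** *Let $p,q$ be densities of two different probability laws on $\mathbb R$, both with mean zero and finite variance. If $\{p>q\}$ is an interval, then $\int s^2p<\int s^2q$.*

*Proof.* The interval is neither empty nor all of $\mathbb R$, because the masses agree. If it were a half-line with endpoint $\alpha$, then $(s-\alpha)(p-q)$ would have constant sign and integral zero, forcing $p=q$ almost everywhere. So it has finite endpoints $\alpha,\beta$, and
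$$\int s^2(p-q)\,ds=\int(s-\alpha)(s-\beta)(p-q)\,ds<0.\qquad∎$$

**Lemma 3 (Prékopa).** *If $F(x,z)$ is log-concave and bounded by a multiple of a Gaussian, then $x\mapsto\int F(x,z)\,dz$ is log-concave.*

*Proof.* Integrating one variable at a time, we may assume $z\in\mathbb R$. Fix $x_0\ne x_1$ and write $F_\lambda=F((1-\lambda)x_0+\lambda x_1,\cdot\,)$ for $0\le\lambda\le1$. We may assume that neither $F_0$ nor $F_1$ vanishes identically. Multiplying $F$ by the exponential of an affine function of $x$, we may also assume $\sup F_0=\sup F_1=1$. For $0<c<1$ we then have an inclusion of nonempty intervals
$$\{F_\lambda>c\}\supset(1-\lambda)\{F_0>c\}+\lambda\{F_1>c\}.$$
Integrating their lengths over $c$ gives $\int F_\lambda\ge(1-\lambda)\int F_0+\lambda\int F_1\ge(\int F_0)^{1-\lambda}(\int F_1)^\lambda$. ∎

## 3. Ball's lifting

Summing the isotropy identity over an orthonormal basis gives $Z(S^{n-1})=n$. If $x\cdot u\le0$ on $\operatorname{supp}Z$, then centering gives $x\cdot u=0$ there, and isotropy gives $x=0$. So $0$ is interior to $Z_\infty$, and $Z_\infty^*$ is bounded.

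Put $N=n+1$ and $b=(0,\sqrt N)\in\mathbb R^n\times\mathbb R$. Let $\mu$ be the image of $\frac NnZ$ under the map $u\mapsto(\sqrt n\,u,1)/\sqrt N$. Its support $W$ is a compact set of unit vectors, and $\mu(W)=N$. Since $Z$ is centered and isotropic, expanding the integrands gives
$$\int(y\cdot w)^2d\mu(w)=|y|^2,\qquad\int w\,d\mu(w)=b,\qquad b\cdot w=1\quad(w\in W).\tag{1}$$

Let $D$ be the convex cone generated by $W$, and let $C=\{y:y\cdot w\ge0\text{ for all }w\in W\}$. Both cones lie in the upper half-space. Their sections at height $r\ge0$ are $\sqrt n\,rZ_\infty$ and $-(r/\sqrt n)Z_\infty^*$, respectively. Since $\int_0^\infty r^ne^{-\sqrt Nr}dr=n!\,N^{-N/2}$, we have
$$I:=\int_Ce^{-b\cdot y}dy=\frac{n!\,|Z_\infty^*|}{n^{n/2}N^{N/2}},\qquad
J:=\int_De^{-b\cdot y}dy=\frac{n!\,n^{n/2}|Z_\infty|}{N^{N/2}}.$$
The inequalities of the theorem say that $I\le1\le J$.

The lifts of $u$ and $u'$ are orthogonal exactly when $u\cdot u'=-1/n$. Hence $Z_\infty$ is an inscribed regular simplex exactly when $W$ is an orthonormal basis. In that case $C=D$ is an orthant and $b$ has all coordinates equal to $1$ in this basis, so $I=J=1$.

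Next, suppose $W\subset C$. For each $w\in W$, (1) gives
$$\int(v\cdot w)(1-v\cdot w)\,d\mu(v)=b\cdot w-|w|^2=0.$$
The integrand is continuous and nonnegative on $W$, so $v\cdot w\in\{0,1\}$ for all $v\in W$. As $W$ spans $\mathbb R^N$, it is an orthonormal basis.

It therefore remains to prove that
$$W\not\subset C\quad\Longrightarrow\quad I<1<J.$$
Assume $W\not\subset C$ from now on. Since $C$ is closed, $\mu(W\setminus C)>0$.

## 4. Proof that $I<1$

Let $m$ be the barycenter of $e^{-b\cdot y}\mathbf 1_C(y)\,dy$. It is interior to $C$, so $a(w)=m\cdot w$ has a positive minimum on $W$. The functions
$$f(x)=e^{-b\cdot x}\mathbf 1_C(x+m)\ \text{ on }\mathbb R^N,\qquad
\varphi(s)=e^{-s}\mathbf 1_{[-1,\infty)}(s)\ \text{ on }\mathbb R$$
are admissible, with $f(0)=\varphi(0)=1$, $\int f=e^{b\cdot m}I$ and $\int\varphi=e$.

**Comparison in one direction.** Fix $t>0$ and $w\in W$, and write $a=a(w)$. Consider the two mean-zero densities
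$$p(s)=\int_{w^\perp}f_t(z+sw)\,dz,\qquad q(s)=a^{-1}\varphi_{a^2t}(s/a).$$
Both vanish for $s<-a$. On $[-a,\infty)$, the function $e^{ts^2}q(s)$ is the exponential of an affine function. On the other hand, $e^{ts^2}p(s)$ is a constant multiple of
$$\int_{w^\perp}f(z+sw)\,e^{\theta_t\cdot(z+sw)-t|z|^2}dz,$$
which is log-concave by Lemma 3. So $p/q$ is log-concave on $[-a,\infty)$, and $\{p>q\}$ is an interval. By Lemma 2,
$$\int(x\cdot w)^2f_t(x)\,dx\le a^2V_\varphi(a^2t),\tag{2}$$
with strict inequality if the two laws differ.

They do differ when $w\notin C$. By compactness there is then $\kappa\in(0,1)$ with $0\le y\cdot w\le\kappa|y|$ for all $y\in C$. Hence
$$\int e^{t(s+a)^2/\kappa}p(s)\,ds\le\int e^{\kappa t|x+m|^2}f_t(x)\,dx<\infty,$$
whereas $\int e^{t(s+a)^2/\kappa}q(s)\,ds=\infty$.

**Integration.** Integrating (2) against $\mu$ and using isotropy gives
$$V_f(t)<\int a(w)^2\,V_\varphi\big(a(w)^2t\big)\,d\mu(w)\qquad\text{for all }t>0.$$
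Therefore the quantity
$$\int\Big(\int_0^{a(w)^2T}V_\varphi(t)\,dt\Big)d\mu(w)-\int_0^TV_f(t)\,dt$$
is positive and increasing in $T>0$. We compute its limit by Lemma 1. The error is uniform in $w$ because $\min a>0$, and the terms $\frac N2\log\frac T\pi$ cancel. Thus
$$0<\int\big(1+\log a(w)\big)\,d\mu(w)-b\cdot m-\log I.$$
Since $1+\log a\le a$ and $\int a\,d\mu=b\cdot m$, we conclude that $\log I<0$. ∎

## 5. Proof that $J>1$

Let $h(y)=e^{-b\cdot y}\mathbf 1_D(y)$, and put
$$g(x)=\int h(y)h(y+x)\,dy\ \text{ on }\mathbb R^N,\qquad\psi(s)=e^{-|s|}\ \text{ on }\mathbb R.$$
Both functions are even, continuous and admissible. We have $\int g=J^2$ and, by scaling, $g(0)=2^{-N}J$. Also $\int\psi=2$ and $\psi(0)=1$.

**Comparison in one direction.** Fix $t>0$ and $w\in W$. Since $w\in D$ and $b\cdot w=1$, the function $e^sh(y+sw)=e^{-b\cdot y}\mathbf 1_D(y+sw)$ is nondecreasing in $s$. Hence so is $e^sg(z+sw)$ for every $z$, and so is $e^sk(s)$, where
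$$k(s)=\int_{w^\perp}g(z+sw)\,e^{-t|z|^2}dz.$$
The function $k$ is even and continuous. The marginal density $q$ of $g_t$ in direction $w$ is proportional to $k(s)e^{-ts^2}$. With $p=\psi_t$, the ratio $q/p$ is therefore proportional to $e^{|s|}k(|s|)$, which is nondecreasing in $|s|$. So $\{p>q\}$ is an interval. By Lemma 2,
$$V_\psi(t)\le\int(x\cdot w)^2g_t(x)\,dx,\tag{3}$$
with strict inequality if the two laws differ.

Again they differ when $w\notin C$. Choose $v\in W$ with $\sigma=-v\cdot w>0$, and put $z=-v-\sigma w\in w^\perp$. For $x\in D$, the definition of $g$ gives $g(-x)=g(x)=e^{-b\cdot x}g(0)$. Thus
$$e^\sigma g(z+\sigma w)=e^{\sigma-1}g(0)>e^{-\sigma-1}g(0)=g(z).$$
The weak inequality holds for all $z\in w^\perp$, so continuity gives $e^\sigma k(\sigma)>k(0)$. Hence the continuous function $q/p$ is not constant.

**Integration.** Integrating (3) against $\mu$ and using isotropy gives $NV_\psi(t)<V_g(t)$ for all $t>0$. By Lemma 1,
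$$0<\int_0^\infty\big(V_g(t)-NV_\psi(t)\big)\,dt=\log(2^NJ)-N\log2=\log J.$$
This completes the proof of the theorem. ∎
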